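# Exact Lyapunov spectrum during transients in complex-valued networks with arbitrary connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of complex-valued oscillators that computes with its transients can be solved in closed form, and a formula for its time-dependent maximum Lyapunov exponent (MLE) was recently proposed. That formula follows one chosen perturbation and requires an orthonormal eigenbasis. Here, we obtain all $2N$ time-dependent exponents of an $N$-node network, and thus the maximum over all perturbations, for arbitrary directed or time-varying coupling. On dense networks started from random phases, the maximal amplification follows a universal sech profile of height of order $\sqrt N$, and the MLE stays positive for a time proportional to $\ln N$ plus a Gumbel variable. In the oscillators' own variables, the MLE of a dispersing network is $(\ln N+\text{Gumbel})/2t$, independently of the wiring. For any constant coupling and almost every trajectory, perturbations of these variables grow at most linearly in time, up to logarithms, and linear growth occurs. The positive exponents do not arise from transient chaos.

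---

A recurrent network often delivers its output long before it reaches an attractor [1,2]. Its sensitivity to an input is then a finite-time property of a single trajectory. The time-dependent Lyapunov spectrum measures this sensitivity in every direction, but for nonlinear networks it is rarely known exactly.

One network of complex-valued oscillators is both solvable [3] and able to store inputs, evaluate logic gates and segment images [4,5]. Powanwe *et al.* [6] recently gave a closed-form expression for its time-dependent MLE in a hyperbolic coordinate frame. They found positive values during the transient and described them as consistent with transient chaos. Their expression applies to normal coupling matrices and to a perturbation chosen in advance. It does not determine the maximal stretching, the other exponents, or whether chaos is present.

Here, we settle these three questions. We first derive the entire spectrum in the hyperbolic frame, with no assumption on the connectivity, and use it to find the distribution of transient lifetimes. We then turn to the original oscillator variables, where the exponents obey a different universal law. Lastly, we prove a sharp bound on the growth of perturbations. All results are analytical and are proved in the Supplement below.

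The $N$ nodes have states $\psi_i\in\mathbb C$ and obey

$$
\dot\psi_i=\omega+\epsilon\sum_{j=1}^N a_{ij}\big[\sin(\psi_j-\psi_i-\phi)-\mathrm i\cos(\psi_j-\psi_i-\phi)\big],
\tag{1}
$$

with adjacency matrix $A=(a_{ij})$, coupling strength $\epsilon$, phase delay $\phi$ and real frequency $\omega$. The variables $x_i=e^{\mathrm i\psi_i}$ satisfy $\dot x=(\mathrm i\omega+K)x$, where $K=\epsilon e^{-\mathrm i\phi}A$ [3]. Hence

$$
x(t)=U(t)\,x(0).
\tag{2}
$$

For constant coupling, $U=e^{\mathrm i\omega t}e^{Kt}$. Unless we say otherwise, $U$ may be any invertible matrix. This allows directed graphs, heterogeneous frequencies and delays, and couplings modulated by an external input.

The hyperbolic frame of Ref. [6] is $x^{\mathrm h}=2x/(1-\|x\|^2)$, a local diffeomorphism away from the unit sphere. Let $\sigma_1\ge\dots\ge\sigma_{2N}$ be the singular values of the real tangent map $\delta x^{\mathrm h}(0)\mapsto\delta x^{\mathrm h}(t)$. The time-dependent exponents are $\lambda_j(t)=t^{-1}\ln\sigma_j$, and $\lambda_1$ is the MLE.

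Let $s_1\ge\dots\ge s_N$ be the singular values of $U$, with right singular vectors $e_j$ and weights $w_j=|\langle e_j,x(0)\rangle|^2$. We write $r_0=\|x(0)\|$ and $r=\|x(t)\|$, assume that neither equals 1, and set

$$
\chi=\frac{|1-r_0^2|}{|1-r^2|},\qquad \kappa=\frac{1+r^2}{|1-r^2|}.
\tag{3}
$$

Our central result (Supplement Sec. I) is that the $2N$ exponents are exactly

$$
\frac1t\ln(\chi s_j)\quad\text{and}\quad\frac1t\ln\big(\chi\sqrt{z_j}\big),\qquad j=1,\dots,N.
\tag{4}
$$

The $z_j$ are the zeros of the degree-$N$ polynomial $[1-f(z)]\prod_j(z-s_j^2)$, where

$$
f(z)=4\left[\frac{z}{(1+r^2)^2}-\frac1{(1+r_0^2)^2}\right]\sum_{j=1}^N\frac{w_js_j^2}{z-s_j^2}.
\tag{5}
$$

Half of the spectrum is explicit, and the other half solves one scalar equation. In particular,

$$
\lambda_1(t)=\frac1t\ln(\chi s_1)\qquad\text{whenever}\quad 1+r^2\ge s_1(1+r_0^2).
\tag{6}
$$

If this inequality fails and $w_1>0$, then $\lambda_1=t^{-1}\ln(\chi\sqrt z)$, where $z$ is the unique solution of $f(z)=1$ above $s_1^2$. In all cases,

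$$
\chi s_1\le\sigma_1\le\kappa\,\chi s_1.
\tag{7}
$$

For a large state, $\kappa=1+O(r^{-2})$, so these bounds nearly coincide.

When $K$ is constant and normal, with eigenvalues $\gamma_j$ and orthonormal eigenvectors $v_j$, we have $e_j=v_j$ and $s_j=e^{a_jt}$, where $a_j=\operatorname{Re}\gamma_j$. The formula of Ref. [6] then reads $t^{-1}\ln(\chi\|Uv\|)$, for a chosen unit perturbation $v$. It is the growth rate of that single perturbation, with two radial terms left out [see Eq. (S1)].

For Hermitian $A$, we have $U^\dagger U=e^{2\epsilon t\cos\phi\,A}$, and Eq. (4) gives the exact scaling

$$
\lambda_j(t;\phi)=\cos\phi\;\lambda_j(t\cos\phi;0),\qquad 0\le\phi<\pi/2.
\tag{8}
$$

Thus the delayed network has the spectrum of the undelayed network, on a slower clock. The duration of a positive MLE is exactly proportional to $1/\cos\phi$, and at $\phi=\pi/2$ all $2N$ exponents vanish.

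We next ask how large the amplification becomes and how long it lasts. By *random phases* we mean that the $\psi_j(0)$ are independent and uniform on $[0,2\pi)$. We write $o_P(1)$ for a quantity tending to zero in probability and $O_P(1)$ for one bounded in probability.

Consider constant normal matrices $K$, with $N\to\infty$, such that:

- the largest rate $a_1>0$ has fixed multiplicity $n$, and the entries of its $n$ eigenvectors tend to zero uniformly;
- the other rates are at most $(1-\delta)a_1$, for a fixed $\delta\in(0,1)$;
- $\sum_ja_j^2=O(a_1^2)$.

For $\epsilon>0$ and $0\le\phi<\pi/2$, this class contains, with $n=1$, all undirected regular graphs whose degree and spectral gap are of order $N$. Examples are the $k$-rings with $k/N\to\rho\in(0,1/2)$. For $\phi>\pi/2$ it contains the ring with $\rho=1/4$, with $n=2$.

Starting from random phases, we find (Supplement Sec. II), uniformly over all $t\ge0$,

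$$
\sigma_1(t)=\big[1+o_P(1)\big]\,\frac12\sqrt{\frac NW}\;\operatorname{sech}\!\Big(a_1t-\frac12\ln\frac NW\Big).
\tag{9}
$$

Here $W=w_1+\dots+w_n$ converges in law to a sum of $n$ independent unit exponential variables. The lifetime $\tau=\sup\{t:\lambda_1(t)>0\}$ satisfies $a_1\tau=\ln(N/W)+o_P(1)$. The MLE is positive on all of $(0,\tau)$, except possibly on a final stretch of length $o_P(1)/a_1$. For $n=1$,

$$
\Pr\big(a_1\tau-\ln N\le y\big)\to\exp(-e^{-y}),
\tag{10}
$$

which is the Gumbel law. On a $k$-ring with $\phi<\pi/2$, the rate is $a_1=2k\epsilon\cos\phi$.

Maximizing over perturbations changes the answer by a diverging factor. For a direction $v$ drawn at random, the single-direction amplification satisfies $\sup_t\chi\|Uv\|=O_P(1)$. The true peak in Eq. (9) is of order $\sqrt N$.

The same analysis quantifies the control protocol of Ref. [6], which removes the synchronous mode $v_1$ from the initial state. On large rings with $\phi<\pi/2$, its effect changes at the root $\rho_c\approx0.30$ of $\sin(2\pi\rho)=\pi\rho$. For $\rho<\rho_c$, the lifetime is multiplied by

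$$
\frac{\pi\rho}{\sin(2\pi\rho)-\pi\rho},
\tag{11}
$$

which equals $\pi/(4-\pi)$ at $\rho=1/4$. For $\rho>\rho_c$, the controlled MLE tends to the positive constant $a_1-2a_2$ as $t\to\infty$.

Equation (8) shows that the hyperbolic exponents cannot detect the patterns that the delay creates. We therefore turn to the variables $\psi$ of Eq. (1). Since $\delta x_i=\mathrm i x_i\,\delta\psi_i$, their tangent map is

$$
J_{ij}(t)=\frac{U_{ij}(t)\,x_j(0)}{x_i(t)}.
\tag{12}
$$

Its $N$ singular values define exponents $\lambda^\psi_1\ge\dots\ge\lambda_N^\psi$, each of which occurs twice in the real spectrum. Every row of $J$ sums to 1, so $\lambda_1^\psi\ge0$. If perturbations are measured by their largest component instead, the MLE of any network has the closed form

$$
\frac1t\ln\max_i\frac{\sum_j|U_{ij}x_j(0)|}{\big|\sum_jU_{ij}x_j(0)\big|}.
\tag{13}
$$

Sensitivity in this frame comes from destructive interference at individual nodes.

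For Hermitian $A$, $\phi=\pi/2$ and real $\psi(0)$, the matrix $U$ is unitary and $JJ^\dagger=\operatorname{diag}(|x_i(t)|^{-2})$. The full spectrum can then be read off the trajectory:

$$
\{\lambda_j^\psi(t)\}=\{\operatorname{Im}\psi_i(t)/t\}.
\tag{14}
$$

Away from this special case, a universal law emerges at large $N$. Let $R$ be $U$ with each row scaled to unit norm, and let $C=RR^\dagger$ be the correlation matrix of the node states. We call a sequence of networks and times *dispersing* if

- (a) $\max_{i,j}|R_{ij}|\to0$, and
- (b) either $s_1/s_N$ stays bounded, or $\max_{i\ne j}|C_{ij}|=o(1/\ln N)$.

These conditions say that each node mixes many inputs and that the network has not yet synchronized. They hold on a $k$-ring with fixed $k$ when $1\ll\epsilon t\ll N$ and $\epsilon t\cos\phi$ is bounded, which is the regime of long transients near $\phi=\pi/2$.

For every dispersing sequence started from random phases (Supplement Sec. III),

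$$
2t\lambda_j^\psi(t)-\ln N\;\longrightarrow\;-\ln\Gamma_j
\tag{15}
$$

in law, jointly for any fixed number of leading exponents. Here $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit-rate Poisson process on $(0,\infty)$. The MLE is therefore $(\ln N+\text{Gumbel})/2t$, and no network parameter remains in the limit.

If also $\sum_{i\ne j}|C_{ij}|^2=o(N)$, as on the ring when $\epsilon t\cos\phi\to0$, the bulk of the spectrum is universal too:

$$
\frac1N\,\#\{j:2t\lambda_j^\psi\le y\}\to\exp(-e^{-y})\quad\text{in probability}.
\tag{16}
$$

A fraction $1-1/e$ of all exponents is then positive. This holds even at $\phi=\pi/2$, where every hyperbolic exponent is zero.

An extensive number of positive exponents might suggest chaos, but the growth is not exponential. Let $K$ be any constant matrix, and let $x(0)$ have independent standard complex Gaussian entries. For all $T>0$ and $\eta\in(0,1)$, with probability at least $1-\eta$ (Supplement Sec. IV),

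$$
\sup_{t\le T}\|J(t)\|\le\frac{4N^{3/2}\max_j|x_j(0)|}{\eta}\,\big(1+\|K\|T\big).
\tag{17}
$$

This bound holds throughout the transient, however long it lasts. It implies that, for Lebesgue-almost every initial state,

$$
0\le\lambda_1^\psi(t)\le\frac{\ln t+2\ln\ln t+O(1)}{t}\qquad(t\to\infty).
\tag{18}
$$

The coefficient of $\ln t$ is optimal, already for $N=3$.

Moreover, every recurrent trajectory is quasiperiodic or stationary. The network thus has no chaotic saddle, which is the invariant set that defines transient chaos [7]. Its chimera-like patterns differ in this respect from the chaotic chimeras of phase-oscillator rings [8].

Much recent progress on Lyapunov spectra concerns random rate networks, for which Clark [9] and Wang and Dai [10] developed large-$N$ mean-field theories. Exact spectra are known for affine cellular automata, whose Jacobian does not depend on the state [11]. For the present model, Delabays *et al.* [12] bounded the error of a windowed approximation to Kuramoto dynamics. Equation (4) complements these results because it holds at finite $N$, for an individual network and trajectory. Asymptotic exponents are invariant under suitable coordinate changes [13]. Equations (8) and (16) show how strongly finite-time exponents can depend on the frame.

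The derivations adapt several established ideas. Equation (5) is a secular equation of the kind used for low-rank eigenvalue updates [14]. The second alternative in (b) is modelled on Berman's condition [15]. Poisson limits for small values of random sums appear in Refs. [16,17], and the dominance of a few large matrix entries appears in Ref. [18]. Equation (17) uses a level-crossing argument in the style of Rice [19].

Taken together, these results identify two sources of sensitivity in this network. In the hyperbolic frame it is the delayed emergence of a dominant mode, and in the oscillator variables it is interference that brings a node close to zero amplitude. Both can be calculated exactly from the propagator, and neither requires chaos.

---

## Supplement

### I. Lyapunov spectrum in the hyperbolic frame

Identify $\mathbb C^N$ with $\mathbb R^{2N}$, with inner product $u\cdot v=\operatorname{Re}(u^\dagger v)$. Write $x=x(0)$, $M=U^\dagger U$ and $m_j=s_j^2$. Define

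$$
\alpha=\frac4{(1-r^2)^2},\qquad\beta=\frac4{(1-r_0^2)^2},\qquad\kappa_0=\frac{1+r_0^2}{|1-r_0^2|}.
$$

Then $1+\alpha r^2=\kappa^2$ and $1+\beta r_0^2=\kappa_0^2$.

A perturbation $v$ of $x$ gives

$$
\delta x^{\mathrm h}(0)=\frac2{1-r_0^2}\Big[v+\frac{2(x\cdot v)}{1-r_0^2}\,x\Big],
$$

whose squared norm is $\beta[\|v\|^2+\beta(x\cdot v)^2]$. The same calculation applies to $Uv$ at the point $Ux$. Dividing the two results,

$$
\frac{\|\delta x^{\mathrm h}(t)\|^2}{\|\delta x^{\mathrm h}(0)\|^2}=\chi^2\,\frac{v\cdot Mv+\alpha\,(x\cdot Mv)^2}{v\cdot v+\beta\,(x\cdot v)^2}.
\tag{S1}
$$

The terms with $\alpha$ and $\beta$ are the radial terms mentioned in the main text. The numbers $\sigma_j^2/\chi^2$ are the generalized eigenvalues of the two quadratic forms in Eq. (S1).

Choose the phases of the $e_j$ so that $x=\sum_j\sqrt{w_j}\,e_j$, and let $E$ be their real span. Both forms are block diagonal on $E\oplus\mathrm iE$. On $\mathrm iE$ the radial terms vanish, so the eigenvalues are the $m_j$. This gives the first family in Eq. (4).

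On $E$, put $q_l=\sum_jw_jm_j^l/(m_j-z)$. The matrix determinant lemma gives

$$
\frac{\det\big[M+\alpha Mx(Mx)^{\mathsf T}-z(I+\beta xx^{\mathsf T})\big]}{\prod_j(m_j-z)}
=(1+\alpha q_2)(1-\beta zq_0)+\alpha\beta zq_1^2.
$$

Since $\sum_jw_j=r_0^2$ and $\sum_jw_jm_j=r^2$, we have $zq_0=q_1-r_0^2$ and $q_2=r^2+zq_1$. The terms quadratic in $q_1$ cancel, and the right side becomes

$$
(\kappa^2+\alpha zq_1)(\kappa_0^2-\beta q_1)+\alpha\beta zq_1^2
=\kappa^2\kappa_0^2\Big[1+q_1\Big(\frac{\alpha z}{\kappa^2}-\frac\beta{\kappa_0^2}\Big)\Big].
$$

Because $\alpha/\kappa^2=4/(1+r^2)^2$ and $\beta/\kappa_0^2=4/(1+r_0^2)^2$, this equals $\kappa^2\kappa_0^2[1-f(z)]$. This proves Eqs. (4) and (5), including multiplicities.

To find the largest eigenvalue, set $z_*=(1+r^2)^2/(1+r_0^2)^2$, so that

$$
f(z)=\frac4{(1+r^2)^2}\sum_jw_jm_j\,\frac{z-z_*}{z-m_j},\qquad f(\infty)=\frac{4r^2}{(1+r^2)^2}<1.
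$$

If $z_*\ge m_1$, every ratio $(z-z_*)/(z-m_j)$ is at most 1 for $z>m_1$. Hence $f<1$ there, and Eq. (6) follows.

If $z_*<m_1$ and $w_1>0$, then $f\to+\infty$ as $z\downarrow m_1$, so $f=1$ has a root above $m_1$. On the hyperplane $x\cdot Mv=0$, the quotient in Eq. (S1) is at most $\chi^2m_1$. By the min–max principle, at most one eigenvalue exceeds $m_1$, so the root is unique.

The lower bound in Eq. (7) follows by taking $v=\mathrm ie_1$. The upper bound follows from the Cauchy–Schwarz inequality $(x\cdot Mv)^2\le r^2\,v\cdot Mv$.

### II. Amplification profile and lifetime

**A uniform norm estimate.** Put $u=2a_1t$ and $b_j=a_j/a_1$. Let $y=\sum_jy_jv_j$ be a random vector with $\|y\|^2=N+O_P(1)$ and $\mathbb E|y_j|^2\le1$. Suppose that $W_y=\sum_{j\le n}|y_j|^2$ and $1/W_y$ are both $O_P(1)$. Then

$$
\|Uy\|^2=\|y\|^2+W_y(e^u-1)+\mathcal E(u),\qquad\mathcal E(u)=\sum_{j>n}|y_j|^2(e^{b_ju}-1).
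$$

The sum $B=\sum_{j>n}b_j^2|y_j|^2$ has bounded mean, so $B=O_P(1)$. For $b\le1-\delta$, Taylor's theorem gives $|e^{bu}-1-bu|\le\frac12b^2u^2e^{(1-\delta)u}$. Together with the Cauchy–Schwarz inequality, this yields

$$
|\mathcal E(u)|\le u\,\|y\|\sqrt B+\tfrac12u^2e^{(1-\delta)u}B.
\tag{S2}
$$

Divide by $N+e^u$, and treat $u\le\ln N$ and $u>\ln N$ separately. The two terms are $O_P(N^{-1/2}\ln N)$ and $O_P(N^{-\delta}\ln^2N)$, uniformly in $u$. Therefore

$$
\|Uy\|^2=[1+o_P(1)]\,(N+W_ye^u)\quad\text{uniformly in }u\ge0.
\tag{S3}
$$

**The profile.** For random phases, $r_0^2=N$ and $\mathbb Ew_j=1$. By the Lindeberg central limit theorem, the $n$ leading projections of $x(0)$ converge to independent standard complex Gaussians. This gives the limit law of $W$, and Eq. (S3) applies to $y=x(0)$. It follows that $\kappa=1+o_P(1)$ uniformly, and Eq. (7) gives

$$
\sigma_1=\frac{1+o_P(1)}{D(u)},\qquad D(u)=e^{-u/2}+\frac WN\,e^{u/2}.
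$$

This is Eq. (9).

**The sign of the MLE.** Fix $b>0$ and let $u_*=2\ln(N/W)$. The following statements hold with probability tending to 1.

- For $u\ge u_*+2b$, we have $D\ge e^b$, so $\lambda_1<0$.
- For $1\le u\le u_*-2b$, convexity bounds $D$ by its endpoint values, $e^{-1/2}+o_P(1)$ and $e^{-b}+o_P(1)$. Thus $\lambda_1>0$.
- For $0<u\le1$, Eq. (S2) gives $|r^2-N|\le u\,O_P(\sqrt N)$. Then Eq. (7) gives $\sigma_1\ge e^{u/2}/[1+u\,o_P(1)]>1$.

Since $b$ is arbitrary, $a_1\tau=\ln(N/W)+o_P(1)$. For $n=1$, we have $\Pr(-\ln W\le y)\to\exp(-e^{-y})$, which proves Eq. (10).

**A random direction.** For $v$ uniform on the unit sphere, apply Eq. (S3) also to $y=\sqrt N\,v$. Uniformly in $u$,

$$
\chi\|Uv\|=[1+o_P(1)]\,\frac{\sqrt{1+W_ye^u/N}}{1+We^u/N}\le[1+o_P(1)]\max\Big(1,\sqrt{W_y/W}\Big)=O_P(1).
$$

**Examples.** A $d$-regular graph has a constant leading eigenvector, and $\sum_jb_j^2=\operatorname{tr}A^2/d^2=N/d$. This verifies the hypotheses for dense regular graphs with a gap.

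The $k$-ring has Fourier eigenvectors, with eigenvalues $\alpha_0=2k$ and

$$
\alpha_j=\frac{\sin[(2k+1)\pi j/N]}{\sin(\pi j/N)}-1,\qquad1\le|j|\le N/2.
$$

With $\vartheta=2\pi\rho$, we have $\alpha_j/2k\to\sin(j\vartheta)/(j\vartheta)$ for fixed $j$, and $|\alpha_j+1|\le N/(2|j|)$ for all $j\neq0$. Also $|\sin j\vartheta|<|j|\sin\vartheta$ for $|j|\ge2$. So gaps of order $N$ separate $\alpha_0$, the pair $\alpha_{\pm1}$, and the remaining eigenvalues. For $\rho=1/4$, the lowest eigenvalue is the isolated pair $\alpha_{\pm3}$, which covers $\phi>\pi/2$.

**Controlled states.** Remove $v_1$ from $x(0)$ on a ring with $\phi<\pi/2$. Equation (S3) applies on the orthogonal complement of $v_1$, with leading rate $a_2$, multiplicity 2 and leading weight $W'$. We still have $s_1=e^{a_1t}$, so uniformly in $t$

$$
\sigma_1=[1+o_P(1)]\,\frac{e^{a_1t}}{1+W'e^{2a_2t}/N},\qquad\frac{a_2}{a_1}\to\frac{\sin2\pi\rho}{2\pi\rho}.
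$$

If $\rho<\rho_c$, then $2a_2>a_1$, and the last crossing of 1 satisfies $(2a_2-a_1)t=\ln N+O_P(1)$. Dividing this time by $\tau$ gives Eq. (11) as a limit in probability. If $\rho>\rho_c$, then $a_1-2a_2>0$. At fixed large $N$, Eq. (7) shows that $\lambda_1$ tends to this value, because $t^{-1}\ln r\to a_2>0$ almost surely.

### III. Lyapunov spectrum in the phase variables

Equation (13) is the maximum absolute row sum of Eq. (12). For the limit laws, let $g=Rx(0)$. Then $J_{ij}=R_{ij}x_j(0)/g_i$, and for random phases

$$
(JJ^\dagger)_{ij}=\frac{C_{ij}}{g_i\,\overline{g_j}}.
\tag{S4}
$$

We use two consequences of condition (b):

- (b1) For each fixed $l$ and large $N$, every $l\times l$ principal submatrix $C_I$ has eigenvalues at least some $c_l>0$.
- (b2) $\sum_{i\ne j}|C_{ij}|^2=o(N^2/\ln^2N)$.

Both are immediate under the second alternative in (b). Under the first, the row norms of $U$ lie in $[s_N,s_1]$. The spectrum of $C$ then lies in $[(s_N/s_1)^2,(s_1/s_N)^2]$, which again gives both.

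**A local limit theorem.** We claim that, for fixed $l$, the vector $g_I=(g_i)_{i\in I}$ has a density $p_I$ satisfying

$$
\sup_{|I|=l}\;\sup_{\xi\in\mathbb C^l}\left|p_I(\xi)-\frac{\exp(-\xi^\dagger C_I^{-1}\xi)}{\pi^l\det C_I}\right|\to0.
\tag{S5}
$$

The characteristic function of $g_I$ at $\zeta\in\mathbb C^l$ is $\prod_jJ_0(u_j)$, where $J_0$ is the Bessel function and $u_j=|\sum_{i\in I}\overline{\zeta_i}R_{ij}|$. With $\nu=\max|R_{ij}|\to0$,

$$
c_l\|\zeta\|^2\le\sum_ju_j^2=\zeta^\dagger C_I\zeta\le l\|\zeta\|^2,\qquad u_j^2\le l\nu^2\|\zeta\|^2.
$$

For bounded $\zeta$, the expansion $\ln J_0(u)=-u^2/4+O(u^4)$ shows that the product differs from $\exp(-\zeta^\dagger C_I\zeta/4)$ by $o(1)$, uniformly in $I$.

To control large $\zeta$, note that $|J_0(u)|\le(1+u^2)^{-b}$ for some $b>0$. Indeed, $|J_0(u)|<1$ for $u>0$, it behaves as $1-u^2/4$ near zero, and it is $O(u^{-1/2})$ at infinity. Concavity of the logarithm then gives

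$$
\prod_j|J_0(u_j)|\le\big(1+l\nu^2\|\zeta\|^2\big)^{-bc_l/(l\nu^2)}.
$$

The right side decreases as $\nu$ decreases, and it is integrable on $\mathbb C^l$ once $\nu$ is small. Dominated convergence and Fourier inversion prove Eq. (S5). In particular, the densities $p_I$ are uniformly bounded.

**Small amplitudes are Poisson.** Put $y_i=N|g_i|^2$. For a bounded interval $B\subset[0,\infty)$, the event $y_i\in B$ confines $g_i$ to a region of area $\pi|B|/N$ near zero. For bounded intervals $B_1,\dots,B_l$, Eq. (S5) therefore gives

$$
\sum_{i_1,\dots,i_l\ \mathrm{distinct}}\Pr(y_{i_1}\in B_1,\dots,y_{i_l}\in B_l)
=\prod_{a=1}^l|B_a|\;\frac1{N^l}\sum_{i_1,\dots,i_l\ \mathrm{distinct}}\frac1{\det C_I}+o(1),
$$

where $I=\{i_1,\dots,i_l\}$. By (b2), $C_I$ tends to the identity in probability when $I$ is chosen uniformly. By (b1), $1/\det C_I$ is bounded. Hence the right side tends to $\prod_a|B_a|$.

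These limits are the factorial moments of the unit-rate Poisson process. By the method of moments, the ordered values $y_{(1)}\le y_{(2)}\le\cdots$ converge jointly to $\Gamma_1,\Gamma_2,\dots$

**The leading exponents.** By Eq. (S4), $JJ^\dagger/N=\operatorname{diag}(1/y_i)+Q$, where $Q$ is off-diagonal with squared Frobenius norm

$$
\|Q\|_F^2=\sum_{i\ne j}\frac{|C_{ij}|^2}{y_iy_j}.
$$

Fix $\theta>0$. The probability that $\min_iy_i<\theta$ is $O(\theta)$, uniformly for large $N$. Define $F(\xi)=1/(N|\xi|^2)$ for $\theta/N\le|\xi|^2\le1$, and $F=0$ elsewhere. Its integral is $\pi\ln(N/\theta)/N$.

When $y_i\ge\theta$, we have $1/y_i\le F(g_i)+1/N$. Since the one- and two-point densities are bounded,

$$
\mathbb E\big[\|Q\|_F^2\,;\ \min_iy_i\ge\theta\big]=O\Big(\frac{\ln^2N}{N^2}\Big)\sum_{i\ne j}|C_{ij}|^2\to0
$$

by (b2). As $\theta$ is arbitrary, $\|Q\|=o_P(1)$. Weyl's inequality now gives $e^{2t\lambda_j^\psi}/N=1/y_{(j)}+o_P(1)$, which proves Eq. (15).

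**The bulk.** Equation (S5) with $l=1,2$, together with (b2), shows that $N^{-1}\#\{i:|g_i|^2<h\}$ has mean tending to $1-e^{-h}$ and variance tending to zero.

Suppose that $\|C-I\|_F^2=o(N)$, and fix $\theta\in(0,1)$. All but $o(N)$ eigenvalues of $C$ lie in $[1-\theta,1+\theta]$. Replacing the others by 1 changes the matrix in Eq. (S4) by one of rank $o(N)$, and so changes its eigenvalue counts by $o(N)$. The modified matrix lies between $(1-\theta)\operatorname{diag}(|g_i|^{-2})$ and $(1+\theta)\operatorname{diag}(|g_i|^{-2})$. Letting $\theta\to0$ proves Eq. (16).

**Rings are dispersing.** Fix $k$, set $\omega=0$, and let $z=\epsilon te^{-\mathrm i\phi}$, with $\operatorname{Re}z$ bounded and $1\ll|z|\ll N$. The singular values of $U$ lie between $e^{-2k|\operatorname{Re}z|}$ and $e^{2k|\operatorname{Re}z|}$. This gives (b) and bounds the row norms below. It also shows that $\|C-I\|\to0$ when $\operatorname{Re}z\to0$.

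The entries of the propagator are $U_{ij}=\sum_{m\in\mathbb Z}G_{i-j+mN}$, where

$$
G_p=\frac1{2\pi}\int_0^{2\pi}e^{\mathrm ip\theta+z\Lambda(\theta)}\,d\theta,\qquad\Lambda(\theta)=2\sum_{m=1}^k\cos m\theta.
$$

Expanding the exponential gives $\sum_{|p|\ge N/2}|G_p|\le\sum_{l\ge N/2k}(2k|z|)^l/l!\to0$. At most one term of each $U_{ij}$ lies outside this tail, so it suffices to show that $\sup_p|G_p|\to0$.

Van der Corput's lemma [20] states that $|\int e^{\mathrm i\Phi}h|\le c\,L^{-1/2}(\|h\|_\infty+\|h'\|_1)$ on any interval where $|\Phi''|\ge L$, with an absolute constant $c$. Apply it with $\Phi=p\theta+(\operatorname{Im}z)\Lambda$ and $h=e^{(\operatorname{Re}z)\Lambda}$, outside small neighborhoods of the finitely many zeros of $\Lambda''$. This part of the integral tends to zero uniformly in $p$. The neighborhoods contribute at most a constant times their total length, which is arbitrary. This proves (a).

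### IV. Linear bound on the growth of perturbations

The frequency $\omega$ cancels in $J$, so we set it to zero. Since $\dot U=UK$, each normalized row $R_i$ satisfies

$$
\dot R_i=\mathrm i\,\Omega_iR_i+R_i^\perp.
$$

Here $\Omega_i$ is real and $R_i^\perp$ is the component of $R_iK$ orthogonal to $R_i$, so $\|R_i^\perp\|\le\|K\|$. For $g_i=R_ix(0)$, it follows that $\big|\tfrac d{dt}|g_i|\big|\le|R_i^\perp x(0)|$ for almost all $t$.

At each fixed time, $g_i$ is a standard complex Gaussian and is independent of $R_i^\perp x(0)$. Thus $\Pr(|g_i|\le2\theta)\le4\theta^2$ and $\mathbb E|R_i^\perp x(0)|\le\|K\|$.

If $|g_i|$ is at most $\theta$ at some time in $[0,T]$, then either $|g_i(0)|\le2\theta$ or

$$
\int_0^T\mathbf 1\{|g_i|\le2\theta\}\,|R_i^\perp x(0)|\,dt\ge\theta.
$$

Markov's inequality and a union bound give

$$
\Pr\Big(\min_i\min_{t\le T}|g_i(t)|\le\theta\Big)\le4N\theta\,(\theta+\|K\|T).
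$$

For $\theta=\eta/[4N(1+\|K\|T)]$, the right side is at most $\eta$. Outside this event,

$$
\|J\|\le\|J\|_F\le\frac{\sqrt N\,\max_j|x_j(0)|}{\theta}
$$

throughout $[0,T]$. This proves Eq. (17).

Now take $T=2^m$ and $\eta=m^{-2}$ for $m\ge2$. By the Borel–Cantelli lemma, almost surely no $x_i$ ever vanishes and $\|J(t)\|=O(t\ln^2t)$. The Gaussian and Lebesgue measures have the same null sets, so Eq. (18) follows.

**Sharpness.** Take $N=3$, $\epsilon=1$ and $\phi=\pi/2$. Let $A$ be real symmetric with eigenvalues $\alpha_1>\alpha_2>\alpha_3$, such that $\vartheta=(\alpha_2-\alpha_3)/(\alpha_1-\alpha_3)$ is irrational and no eigenvector vanishes at node 1. Then $x_1(t)=\sum_jc_je^{-\mathrm i\alpha_jt}$.

On a nonempty open set of initial states, the $|c_j|$ satisfy the strict triangle inequalities. There are then real $\beta_1,\beta_2$ with $c_1e^{-\mathrm i\beta_1}+c_2e^{-\mathrm i\beta_2}+c_3=0$. At the times $t_m=(\beta_1+2\pi m)/(\alpha_1-\alpha_3)$,

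$$
|x_1(t_m)|\le2\pi|c_2|\operatorname{dist}(m\vartheta-\beta,\mathbb Z),\qquad\beta=\frac{\beta_2-\vartheta\beta_1}{2\pi}.
$$

For irrational $\vartheta$ and any real $\beta$, this distance is below $3/m$ for infinitely many positive integers $m$ (Ref. [21], Theorem 440). The rows of $U$ have unit norm, so $\|J\|\ge\min_j|x_j(0)|/|x_1(t)|$. Hence $\limsup_{t\to\infty}\|J(t)\|/t>0$ for almost every state in this open set.

**Recurrent trajectories.** In each generalized eigenspace of $\mathrm i\omega+K$, a solution has the form $e^{\gamma t}P(t)$, with $P$ a vector polynomial. A nonzero solution of this form can return arbitrarily close to its initial value at arbitrarily late times only if $\operatorname{Re}\gamma=0$ and $P$ is constant. Every recurrent trajectory is therefore a finite sum of undamped harmonic modes. The hyperbolic frame adds only the fixed point at infinity.
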